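# A short proof of the Kato–Kuriki theorem on testing positivity of a polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Kuriki found the null distribution of the likelihood ratio tests for nonnegativity of a regression polynomial on an interval. It is a mixture of chi-square laws. They gave integrals for four of the weights, which determine all the weights up to degree four. Their proof rests on the tube formula, the conic Gauss–Bonnet theorem and the representation theory of Tchebycheff systems. We give a short proof that cites none of these results and treats the segment, the half-line and the line together. Its main step is a change of variables whose Jacobian comes from a block triangular matrix. The same step gives every weight in every degree.

## 1. Introduction

### 1.1 Setting

Let $T$ be $[a,b]$, $[a,\infty)$ or $\mathbb R$, and in all cases write $a=\inf T<b=\sup T$. Let $n\ge1$, with $n$ even if $T=\mathbb R$, and put $d=n+1$. Let $\mathcal P_m$ be the space of real polynomials in $t$ of degree at most $m$, identified with coefficient vectors; $\mathcal P_m=\{0\}$ for $m<0$. Let $K_m\subset\mathcal P_m$ be the cone of polynomials that are nonnegative on $T$, and put $K=K_n$.

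Fix a positive definite matrix $\Sigma$ and give $\mathcal P_n$ the inner product $\langle f,h\rangle=f^\top\Sigma^{-1}h$. Norms, volumes and the dual cone $K^*$ refer to this inner product. When the true polynomial is zero, the least squares estimator $X\sim N(0,\Sigma)$ has density
$$g(x)=(2\pi)^{-d/2}e^{-\|x\|^2/2}.$$
Let $\Pi$ be the nearest-point projection onto $K$. The likelihood ratio statistics for $\{0\}$ against $K$, and for $K$ against $\mathcal P_n$, are
$$\lambda_{01}=\|\Pi X\|^2,\qquad \lambda_{12}=\|X-\Pi X\|^2 .$$
When the error variance is estimated, they are
$$\beta_{01}=\frac{\lambda_{01}}{\lambda_{01}+\lambda_{12}+Y},\qquad \beta_{12}=\frac{\lambda_{12}}{\lambda_{12}+Y},$$
where $Y\sim\chi^2_\nu$ is independent of $X$.

**Nodes.** Let $\bar T=T$ if $T$ is bounded. Otherwise let $\bar T=T\cup\{\infty\}$ be the one-point compactification, and for $f\in\mathcal P_n$ let $f(\infty)$ be the coefficient of $t^n$. For $z\in\bar T$ define $k_z\in\mathcal P_n$ by $\langle k_z,f\rangle=f(z)$. For finite $z$ we have $k_z=\Sigma(1,z,\dots,z^n)^\top$, and $k'_z=dk_z/dz$ satisfies $\langle k_z',f\rangle=f'(z)$. Put
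$$\omega_z=(t-z)^2\quad(a<z<b),\qquad \omega_a=t-a,\qquad \omega_b=b-t,$$
except that $\omega_z=1$ at an infinite endpoint.

For a finite set $Z\subset\bar T$ of *nodes*, write
$$Z^\circ=Z\cap(a,b),\qquad j=|Z^\circ|,\qquad r=|Z|+j,\qquad W_Z=\prod_{z\in Z}\omega_z .$$
We call $r$ the *index* of $Z$ and $\kappa=(Z\setminus Z^\circ,j)$ its *type*. The sets of a given type are parametrized by their interior nodes, which range over
$$\Delta_j=\{a<\tau_1<\dots<\tau_j<b\}.$$
Here $\Delta_0$ is a point. We write $\mathbb R_+=(0,\infty)$.

**Two maps.** For each type $\kappa$ define
$$\mu_\kappa(\rho,\tau)=\sum_{z\in Z}\rho_zk_z,\qquad (\rho,\tau)\in\mathbb R_+^{|Z|}\times\Delta_j .$$
For $m\ge 1$, even if $T=\mathbb R$, put $\gamma_0=a$, $\gamma_m=b$ and
$$\varphi_m(\alpha,\gamma)=\alpha_1\prod_{\substack{0\le l\le m\\ m-l\text{ odd}}}\omega_{\gamma_l}+\alpha_2\prod_{\substack{0\le l\le m\\ m-l\text{ even}}}\omega_{\gamma_l},\qquad(\alpha,\gamma)\in\mathbb R_+^2\times\Delta_{m-1}.$$
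Let $\varphi_0(\alpha)=\alpha$ for $\alpha\in\mathbb R_+$.

For a smooth map $f$ into $\mathcal P_n$, let $\operatorname{Jac}f=\det(Df^\top\Sigma^{-1}Df)^{1/2}$. The maps above are linear in their first argument. For such a map put
$$V(f)=\int \operatorname{Jac}\big(f/\|f\|\big),$$
where the first argument is restricted to the Euclidean unit sphere. If no variable remains, $V(f)=1$. Finally, let $\Omega_m=2\pi^{m/2}/\Gamma(m/2)$.

### 1.2 The theorem

**Theorem 1** (Kato and Kuriki [8]).

**(a)** There are weights $w_0,\dots,w_d\ge0$ with sum $1$ such that
$$(\lambda_{01},\lambda_{12})\sim\sum_i w_i\,\chi^2_i\otimes\chi^2_{d-i},$$
$$(\beta_{01},\beta_{12})\sim\sum_i w_i\,\mathrm{Beta}\big(\tfrac i2,\tfrac{d-i+\nu}2\big)\otimes \mathrm{Beta}\big(\tfrac{d-i}2,\tfrac\nu2\big).$$
Here $\chi_0^2$ and $\mathrm{Beta}(0,\cdot)$ are point masses at $0$.

**(b)** For either type $\kappa$ of index $n+1$,
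$$w_{n+1}=\frac{V(\varphi_n)}{\Omega_{n+1}},\qquad w_0=\frac{V(\mu_\kappa)}{\Omega_{n+1}}.$$
(There is only one such type if $T=\mathbb R$.) Moreover,
$$w_n=\frac{V(\omega_\tau\varphi_{n-2})+V(\omega_a\varphi_{n-1})+V(\omega_b\varphi_{n-1})}{2\Omega_n},\qquad w_1=\sum_{\kappa\text{ of index }n}\frac{V(\mu_\kappa)}{2\Omega_n}.$$
In $w_n$, the node $\tau\in(a,b)$ is an additional variable. The first term is omitted if $n=1$, and the last two are omitted if $T=\mathbb R$.

**(c)** $\sum_{i\text{ even}}w_i=\sum_{i\text{ odd}}w_i=\frac12$.

**(d)** For $n\le4$, (b) and (c) determine all the weights. For $n>4$ they determine the total weight of each parity class in $\{2,\dots,n-1\}$. Moving each total to the smallest index of its class gives lower bounds for the upper tail probabilities of $\lambda_{01},\beta_{01}$ and upper bounds for those of $\lambda_{12},\beta_{12}$. Moving it to the largest index gives the opposite bounds.

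The integrals in (b) are those of [8, Propositions 3.5 and 3.6]. For types of index $r$, the maps $\Sigma^{-1}\mu_\kappa$ are denoted there by $\phi^{(U)}_{n,r-1}$ and $\phi^{(L)}_{n,r-1}$.

### 1.3 Previous proofs and what is new

The only proof of Theorem 1 that I know is the one in [8]. It imports five results. The table lists the most direct treatments of them known to me, including later ones, and what replaces them here.

| Imported result | Known proofs | Replacement |
|---|---|---|
| Mixture law [13] | Curvature integrals [14], or polyhedral cones and approximation [11] (also the route in [5]) | One block triangular determinant (§4) |
| $w_1,w_n$ are boundary areas | Tube formula [14] | Special terms of the same determinant (§4) |
| Conic Gauss–Bonnet | Sommerville's and Euler's relations [2], then approximation | A sign change and Stokes' theorem (§5) |
| Representations of $K^*$ and $\partial K^*$ | Tchebycheff systems [7, Chs. II, V, VI], or Gauss, Radau and Lobatto quadrature | Counting zeros (§§2–3) |
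| Karlin–Shapley representation of $K$ | [6, 7], or complex factorization and the Hermite–Biehler theorem [4] | Counting zeros (§3) |

The proof below uses no curvature, polyhedral approximation, orthogonal polynomials or complex roots. Both representation theorems follow from one short lemma, for all three kinds of interval at once. The formulas for $w_1$ and $w_n$ need no separate study of $\partial K$ and $\partial K^*$.

The proof also yields the weights that [8] leaves undetermined. For a node set $Z$ of index $r\le n$, put
$$p=W_Zq\quad(q\in K_{n-r}),\qquad y=\sum_{z\in Z}\rho_zk_z .$$
Let $H$ be the Gram determinant of $W_Z,tW_Z,\dots,t^{n-r}W_Z$. For $S\subseteq\{1,\dots,j\}$, let $G_S$ be the Gram determinant of the vectors $k_z$ $(z\in Z)$ and $k'_{\tau_l}$ $(l\in S)$. Write $G=G_{\{1,\dots,j\}}$. Empty determinants equal $1$.

**Theorem 2.** For $1\le i\le d$,
$$w_i=\sum_{\substack{\kappa\text{ of index }\le n,\ S\\ |Z|+|S|=d-i}}\ \int_{\Delta_j}\int_{\mathbb R_+^{|Z|}}\int_{K_{n-r}}\frac{e^{-(\|p\|^2+\|y\|^2)/2}}{(2\pi)^{d/2}}\;J_S\;dq\,d\rho\,d\tau, \tag{1}$$
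where $dq$ is Lebesgue measure on the coefficients of $q$ and
$$J_S=\sqrt{H/G}\;\,G_S\prod_{l\in S}\rho_{\tau_l}\prod_{l\notin S}p''(\tau_l). \tag{2}$$

To my knowledge, this explicit formula is new.

**Credit for ideas.** The index of a node set is classical [7]. Barrow [3] proved quadrature theorems by topological degree, and §3 is in that spirit. Section 4 is a tube computation in the tradition of Hotelling and Weyl, done in coordinates that make it elementary. It is analogous to the decomposition by rank for semidefinite matrices [9]. Moreau's decomposition is also applied to moment cones in [1]. Reading a Gauss–Bonnet identity as the degree of a map goes back to Hopf.

**Tools.** Besides calculus and elementary convexity, we use two textbook facts.

* *Moreau's decomposition* [12]. Every $x$ is uniquely $p-y$ with $p\in K$, $y\in K^*$ and $\langle p,y\rangle=0$. Here $p=\Pi x$.
* A proper local diffeomorphism between nonempty connected manifolds is a covering map [10, Ch. 4]. If the target is convex, it is therefore a diffeomorphism.

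## 2. Zeros of nonnegative polynomials

**Lemma 1.**

(i) The interior of $K$ consists of the polynomials positive on $\bar T$. The cone $K^*$ consists of the finite sums $\sum_{z\in Z}\rho_zk_z$ with all $\rho_z>0$. Neither cone contains a line, and $K\cap K^*$ contains a vector $e\neq0$.

(ii) The $r$ vectors $k_z$ $(z\in Z)$ and $k'_z$ $(z\in Z^\circ)$ have orthogonal complement $W_Z\mathcal P_{n-r}$. They are linearly independent if $r\le d$.

(iii) Let $0\ne p\in K$, and let $y=\sum_{z\in Z}\rho_zk_z$ with all $\rho_z>0$. Then $\langle p,y\rangle=0$ if and only if $r\le n$ and $p=W_Zq$ with $q\in K_{n-r}$. In that case $y$ determines $Z$ and $\rho$.

*Proof.* (i) The map $z\mapsto k_z/\|k_z\|$ is continuous on the compact space $\bar T$. So the convex hull $D$ of its image is compact, and $K=\{p:\langle p,\cdot\rangle\ge0\text{ on }D\}$. This gives the description of $\operatorname{int}K$.

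The polynomial $1+(t-a)^n$, or $1+t^n$ if $T=\mathbb R$, is positive on $\bar T$. Hence $0\notin D$. The cone over $D$ is therefore closed and contains no line, and it equals $K^*$ by the bipolar theorem. Clearly $K\cap(-K)=\{0\}$. The point $e$ of $D$ nearest to $0$ satisfies $\langle e,\cdot\rangle\ge\|e\|^2$ on $D$, so $e\in K\cap K^*$.

(ii) A polynomial is orthogonal to these vectors exactly when it is divisible by $W_Z$ and, if $\infty\in Z$, has degree less than $n$. These polynomials form $W_Z\mathcal P_{n-r}$, which has dimension $d-r$ when $r\le d$.

(iii) The sum $\langle p,y\rangle=\sum\rho_zp(z)$ is zero exactly when $p$ vanishes on $Z$. Zeros of $p$ in $(a,b)$ are minima, so $p'$ vanishes there too. The equivalence now follows from (ii), since $W_Z>0$ on $T\setminus Z$. For the same reason the full zero set of $p$ in $\bar T$ has index at most $n$. Every positive representation of $y$ is supported on that set, where the $k_z$ are independent by (ii). ∎

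## 3. The two parametrizations

Let $\bar\Delta_j$ be the closure of $\Delta_j$ in $[-\infty,\infty]^j$. It is compact.

**Lemma 2.** Let $C\subset\mathcal P_n$ be a closed convex cone containing no line. Let $m+j=d$, and put $U=\mathbb R_+^m\times\Delta_j$ and $\bar U=[0,\infty)^m\times\bar\Delta_j$. Let $f(\rho,\tau)=\sum_{i=1}^m\rho_if_i(\tau)$, where each $f_i:\Delta_j\to C\setminus\{0\}$ is smooth and $\hat f_i=f_i/\|f_i\|$ extends continuously to $\bar\Delta_j$. Suppose that

(A) $Df$ is invertible on $U$;

(B) $\sum\rho_i\hat f_i(\tau)\notin\operatorname{int}C$ for $(\rho,\tau)\in\bar U\setminus U$.

Then $f$ is a diffeomorphism from $U$ onto $\operatorname{int}C$.

*Proof.* Rescaling each $\rho_i$ by $\|f_i(\tau)\|$ is a diffeomorphism of $U$, so we may assume $f_i=\hat f_i$. Since $C$ is closed and contains no line, some linear functional is at least $1$ on its unit vectors. Hence $\|f\|\ge c\sum\rho_i$ with $c>0$, and $f:\bar U\to C$ is proper. By (A), $f(U)$ is open, so it lies in $\operatorname{int}C$. With (B) this gives $f^{-1}(\operatorname{int}C)=U$. Thus $f:U\to\operatorname{int}C$ is a proper local diffeomorphism between convex open sets, and hence a diffeomorphism. ∎

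**Lemma 3.** If $\kappa$ has index $n+1$, then $\mu_\kappa$ is a diffeomorphism onto $\operatorname{int}K^*$. The map $\varphi_n$ is a diffeomorphism onto $\operatorname{int}K$.

*Proof for $\mu_\kappa$.* The columns of $D\mu_\kappa$ are $k_z$ $(z\in Z)$ and $\rho_zk_z'$ $(z\in Z^\circ)$, so (A) is Lemma 1(ii). The directions $k_z/\|k_z\|$ are continuous on $\bar T$. On $\bar U\setminus U$, some $\rho_z$ vanishes, or two interior nodes merge, or an interior node reaches an endpoint. The nodes with positive coefficient then form a set $Z'$ of index at most $n$. The sum is orthogonal to $W_{Z'}\in K\setminus\{0\}$, which gives (B).

*Proof for $\varphi_n$.* Write $P$ and $Q$ for the first and second summands of $\varphi_n$. The nodes $\gamma_0,\dots,\gamma_n$ belong alternately to $P$ and $Q$.

Suppose a tangent vector $(\dot\alpha,\dot\gamma)$ gives $\dot P+\dot Q=0$. Moving nodes are double zeros, so $\dot P$ vanishes at the finite nodes of $P$, and $\dot Q$ at those of $Q$. Let $s$ be the number of infinite endpoints. They all belong to $Q$, so $\deg\dot Q\le n-s$. But $\dot Q=-\dot P$ vanishes at all $n+1-s$ finite nodes. Hence $\dot P=\dot Q=0$. The identity
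$$\frac{\dot P}{P}=\frac{\dot\alpha_1}{\alpha_1}-\sum\frac{2\dot\gamma_l}{t-\gamma_l},$$
summed over the interior nodes of $P$, and its analogue for $Q$ now give $(\dot\alpha,\dot\gamma)=0$. This is (A).

The factor $(t-\gamma)^2/(1+\gamma^2)$ tends to $1$ as $\gamma\to\pm\infty$. So the directions of $P$ and $Q$ extend continuously to $\bar\Delta_{n-1}$. Each still vanishes at its own nodes, because a node at infinity lowers the degree. On $\bar U\setminus U$, either one summand is absent, or two consecutive nodes coincide and give a common zero. In both cases the sum has a zero in $\bar T$, which gives (B). ∎

Since $n$ was arbitrary, $\varphi_m$ is a diffeomorphism onto $\operatorname{int}K_m$ whenever it is defined. The case $m=0$ is trivial.

## 4. The change of variables

### Coordinates

For each type of index $r\le n$, including $Z=\emptyset$, consider
$$\Phi(q,\rho,\tau)=p-y=W_Zq-\sum_{z\in Z}\rho_zk_z .$$
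This is a polynomial map in $(d-r)+|Z|+j=d$ variables. By Moreau's decomposition and Lemma 1, every $x\notin-K^*$ has this form for exactly one type and one point
$$(q,\rho,\tau)\in(K_{n-r}\setminus\{0\})\times\mathbb R_+^{|Z|}\times\Delta_j .$$
Conversely, each such point gives an $x\notin -K^*$ with $\Pi x=p$ and $p\perp y$.

The boundary of a convex set is null, and $\Phi$ preserves null sets. We may therefore restrict $q$ to $\operatorname{int}K_{n-r}$. If $T=\mathbb R$, this removes the types containing $\infty$, because $n-r$ is then odd and $K_{n-r}$ has empty interior. After the restriction, $p''(\tau_l)>0$ for every $l$.

### The Jacobian

Put $u_l=2p/(t-\tau_l)=-\partial p/\partial\tau_l$. The columns of $D\Phi$ are
$$t^mW_Z\ \ (0\le m\le n-r),\qquad -k_z\ \ (z\in Z),\qquad -(u_l+\rho_{\tau_l}k'_{\tau_l})\ \ (1\le l\le j).$$
Write all vectors in an orthonormal basis. Let $N$ be the square matrix with columns $t^mW_Z$, $k_z$, $k'_{\tau_l}$. By Lemma 1(ii),
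$$(\det N)^2=HG>0 .$$
Form $M_S$ from $N$ by replacing $k'_{\tau_l}$ with $\rho_{\tau_l}k'_{\tau_l}$ for $l\in S$, and with $u_l$ for $l\notin S$. By multilinearity,
$$\det D\Phi=(-1)^r\sum_S\det M_S .$$

The polynomial $u_l$ vanishes on $Z$. Its derivative is $p''(\tau_l)$ at $\tau_l$ and $0$ at the other interior nodes. Reorder the columns of both $N$ and $M_S$ into three groups: the $t^mW_Z$, the columns with $l\notin S$, and the rest. These facts and Lemma 1(ii) give
$$N^\top M_S=\begin{pmatrix}A&*&0\\0&\operatorname{diag}\big(p''(\tau_l)\big)_{l\notin S}&*\\0&0&B\end{pmatrix},\qquad \det A=H,\quad\det B=G_S\prod_{l\in S}\rho_{\tau_l}.$$
The determinant of this matrix is positive. So every $\det M_S$ has the sign of $\det N$, and $|\det M_S|$ is the quantity $J_S$ in (2). Therefore
$$|\det D\Phi|=\sum_SJ_S>0. \tag{3}$$
The maps $\Phi$ are thus diffeomorphisms onto disjoint open sets. Together with $-\operatorname{int}K^*$, these sets cover almost all of $\mathcal P_n$.

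### Proof of Theorem 1(a) and Theorem 2

By (3), the law of $X$ outside $-K^*$ is the sum, over $(\kappa,S)$, of the images under $\Phi$ of the measures
$$(2\pi)^{-d/2}\,e^{-\|p\|^2/2}\,e^{-\|y\|^2/2}\,J_S\;dq\,d\rho\,d\tau. \tag{4}$$
Fix $\tau$. Then $R_1=\|p\|$ is a norm of $q$, which ranges over a cone of dimension $d-r$. Likewise $R_2=\|y\|$ is a norm of $\rho$, which ranges over a cone of dimension $|Z|$. The function $J_S$ is homogeneous of degree $j-|S|$ in $q$ and of degree $|S|$ in $\rho$. In polar coordinates for $q$ and for $\rho$, the radial part of (4) is therefore
$$R_1^{\,i-1}e^{-R_1^2/2}\,dR_1\cdot R_2^{\,d-i-1}e^{-R_2^2/2}\,dR_2,\qquad i=d-|Z|-|S|\ge1 .$$
If $Z=\emptyset$, then $R_2=0$ and the second factor is absent.

So (4) contributes its total mass times $\chi_i^2\otimes\chi^2_{d-i}$ to the law of $(\lambda_{01},\lambda_{12})=(R_1^2,R_2^2)$. On the cone $-K^*$ we have $\Pi X=0$. It contributes $w_0\,\chi_0^2\otimes\chi_d^2$, where $w_0=\mathbb P(X\in -K^*)$. This proves the first mixture law and formula (1).

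Within each component, $\lambda_{01}$, $\lambda_{12}$ and $Y$ are independent chi-square variables. Hence $\lambda_{12}/(\lambda_{12}+Y)$ is independent of $(\lambda_{01},\lambda_{12}+Y)$, which gives the beta mixture. ∎

### Proof of Theorem 1(b)

Let $f$ be one of the maps in (b), with $m$ variables in all. Write $f=R\hat f$ with $R=\|f\|$, and use $R$ as the radial coordinate of the first argument. Since $\hat f$ is orthogonal to its derivatives, the volume element is $R^{m-1}\,dR\,\operatorname{Jac}\hat f$. Integrating over $R$ gives
$$(2\pi)^{-m/2}\int e^{-\|f\|^2/2}\operatorname{Jac}f=\frac{V(f)}{\Omega_m}. \tag{5}$$

*The weights $w_{n+1}$ and $w_0$.* These are $\mathbb P(X\in K)$ and, by symmetry, $\mathbb P(X\in K^*)$. Apply Lemma 3 and (5).

*The weight $w_n$.* Here $|Z|+|S|=1$, so $Z=\{z\}$ and $S=\emptyset$. Up to sign, the columns of $M_S$ are the partial derivatives of $p=\omega_zq$ and the vector $k_z$, which is orthogonal to them. So $J_S=\|k_z\|\operatorname{Jac}p$. The integral over $\rho$ is
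$$(2\pi)^{-1/2}\int_0^\infty e^{-\rho^2\|k_z\|^2/2}\,\|k_z\|\,d\rho=\tfrac12 .$$
Substitute $q=\varphi_{n-r}$ by Lemma 3, and apply (5) with $m=n$. The cases $z\in(a,b)$, $z=a$ and $z=b$ give the three terms.

*The weight $w_1$.* Here $n=|Z|+|S|\le r\le n$. So $r=n$, $S=\{1,\dots,j\}$, and $q$ is a positive scalar. The columns of $M_S$ are the partial derivatives of $y=\mu_\kappa$ and the vector $W_Z$, which is orthogonal to them. So $J_S=\|W_Z\|\operatorname{Jac}\mu_\kappa$. The integral over $q$ is again $\frac12$, and (5) gives the formula. ∎

## 5. The parity relation and the bounds

### Proof of Theorem 1(c)

Let $F(x)=2\Pi x-x$, so that $F(p-y)=p+y$. This map is Lipschitz because $\Pi$ is, and it preserves norms because $p\perp y$. It is smooth on the open set of full measure found in §4.

The map $F\circ\Phi$ is $\Phi$ with $y$ replaced by $-y$. This changes the sign of the $|Z|+|S|=d-i$ columns of $M_S$ that come from $y$. Hence
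$$\big((\det DF)\circ\Phi\big)\,|\det D\Phi|=\sum_S(-1)^{|Z|+|S|}J_S .$$
On $-K^*$ we have $F(x)=-x$. By (1), it follows that
$$\int g(F(x))\det DF(x)\,dx=\sum_{i=0}^d(-1)^{d-i}w_i. \tag{6}$$

We show that this integral, the degree of $F$, is zero. Take orthonormal coordinates $v_1,\dots,v_d$ whose first axis points along the vector $e\in K\cap K^*$ of Lemma 1. Since $\langle e,p+y\rangle\ge0$, the map $F$ takes values in the half-space $v_1\ge0$. The form
$$\eta=-\Big(\int_{v_1}^\infty g(s,v_2,\dots,v_d)\,ds\Big)\,dv_2\wedge\dots\wedge dv_d$$
has exterior derivative $g\,dv_1\wedge\dots\wedge dv_d$. On that half-space its coefficient is at most $\sqrt{\pi/2}\,g(v)$ in absolute value.

Let $F_\varepsilon$ be the convolution of $F$ with a smooth probability density supported in the ball of radius $\varepsilon\le1$. It takes values in the same half-space. Also $DF_\varepsilon$ and $F_\varepsilon-F$ are bounded uniformly in $x$ and $\varepsilon$, so $\|F_\varepsilon(x)\|\ge\|x\|-c$ for a constant $c$. By Stokes' theorem,
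$$\int g(F_\varepsilon)\det DF_\varepsilon\,dx=\lim_{R\to\infty}\int_{\|x\|=R}F_\varepsilon^*\eta=0 .$$
As $\varepsilon\to0$, we have $F_\varepsilon\to F$, and $DF_\varepsilon\to DF$ wherever $F$ is smooth. By dominated convergence, (6) is zero. Together with $\sum w_i=1$, this proves (c). ∎

### Proof of Theorem 1(d)

Parts (b) and (c) give the total weight of each parity class in $\{2,\dots,n-1\}$. For $n\le4$, each class has at most one element.

For the bounds, realize the $i$th component in (a) by the sums of the first $i$ and the last $d-i$ of $d$ independent squared standard normal variables. Then $\lambda_{01}$ and $\beta_{01}$ increase with $i$, while $\lambda_{12}$ and $\beta_{12}$ decrease. Moving weight to smaller or larger $i$ therefore changes the tail probabilities as claimed. ∎

This completes the proof of both theorems.

## 6. Remarks

**The integrals as volumes.** In [8] the numerators in (b) are also identified with the volumes of the spherical sections of $K$, $K^*$, $\partial K$ and $\partial K^*$. We did not need this, but it follows from what we have proved. For $K$ and $K^*$ it is Lemma 3.

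A point of $K^*$ lies on the boundary exactly when it is orthogonal to a nonzero element of $K$. By Lemma 1(iii), these points are the sums $\sum\rho_zk_z$ of index $r\le n$, each represented once. Those with $r<n$ depend on fewer than $n$ parameters.

A point of $K$ lies on the boundary exactly when it is $\omega_zq$ with $z\in\bar T$ and $q\in K_{n-r}$, where $r$ is the index of $\{z\}$. If $q$ is interior, then $z$ is the only zero, so the representation is unique. The remaining $q$ form a null set.

Thus the maps in (b) parametrize both boundaries one-to-one, up to sets of $n$-dimensional measure zero. The area formula gives the identification.

**A check on (1).** Take $T=\mathbb R$, $n=2$ and $\Sigma=\operatorname{diag}(1,2,1)$. For $Z=\{\tau\}$ put $h=1+\tau^2$. Then $H=G_\emptyset=h^2$ and $G=2h^2$, so
$$J_\emptyset=\sqrt2\,h^2q,\qquad J_{\{1\}}=\sqrt2\,h^2\rho,\qquad \|p\|=hq,\qquad\|y\|=h\rho .$$
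Formula (1) gives
$$w_1=w_2=(2\pi)^{-3/2}\sqrt\pi\int_{\mathbb R}\frac{d\tau}{1+\tau^2}=\frac{\sqrt2}{4}.$$
These are the known weights of the cone of $2\times2$ positive semidefinite matrices, which is isometric to $K$ in this case.

## References

1. R. Abbott, C. X. Davis, S. Fields, W. I. Jay, P. Oare and M. Saccardi, Positivity, noise, and cones, arXiv:2611.23982 (2026).
2. D. Amelunxen and M. Lotz, Intrinsic volumes of polyhedral cones: a combinatorial perspective, *Discrete Comput. Geom.* 58 (2017), 371–409.
3. D. L. Barrow, On multiple node Gaussian quadrature formulae, *Math. Comp.* 32 (1978), 431–439.
4. M. Bender, P. di Dio and E. Tsigaridas, Positive univariate polynomials: SOS certificates, algorithms, bit complexity, and T-systems, arXiv:2510.01701 (2025).
5. Z. Kabluchko, Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones, arXiv:2611.39126 (2026).
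6. S. Karlin and L. S. Shapley, Geometry of moment spaces, *Mem. Amer. Math. Soc.* 12 (1953).
7. S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.
8. N. Kato and S. Kuriki, Likelihood ratio tests for positivity in polynomial regressions, arXiv:1108.1033 (2011).
9. S. Kuriki and A. Takemura, Some geometry of the cone of nonnegative definite matrices and weights of associated $\bar\chi^2$ distribution, *Ann. Inst. Statist. Math.* 52 (2000), 1–14.
10. J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Springer, 2013.
11. M. B. McCoy and J. A. Tropp, From Steiner formulas for cones to concentration of intrinsic volumes, *Discrete Comput. Geom.* 51 (2014), 926–963.
12. J.-J. Moreau, Décomposition orthogonale d'un espace hilbertien selon deux cônes mutuellement polaires, *C. R. Acad. Sci. Paris* 255 (1962), 238–240.
13. A. Shapiro, Towards a unified theory of inequality constrained testing in multivariate analysis, *Internat. Statist. Rev.* 56 (1988), 49–62.
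14. A. Takemura and S. Kuriki, Weights of $\bar\chi^2$ distribution for smooth or piecewise smooth cone alternatives, *Ann. Statist.* 25 (1997), 2368–2387.
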